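\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\eL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\mW}{\mathcal W}
\newcommand{\mR}{\mathcal R}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Ft}{\mathfrak t}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\BA}{\mathbf{Bad}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp thresholds for Lagrange equality spectra]{Hidden digits and sharp thresholds for rational-translation Lagrange equality spectra}
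\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\eL_Q$ be the set of Lagrange constants of those badly approximable numbers whose Lagrange constant is unchanged by every translation in $\frac1Q\ZZ$. Tseng proved that $\eL_Q$ contains $[4\sqrt2\,Q,\infty)$ and has positive dimension below any $t>3Q$. We replace $4\sqrt2$ by Freiman's constant, and show that $\eL_Q$ contains $Q\lambda$ for all $\lambda$ in the Lagrange spectrum outside a set of dimension less than $0.88$. We replace $3$ by $1+3/\sqrt5$, which is optimal, and we show that Tseng's constant for full dimension is optimal. For every prime $p$ we find $\min\eL_p$ exactly, and we find the limit of $p^{-1}\eL_p$. For general $Q$ we prove $\inf\eL_Q\gg Q/(\log Q)^4$ and show that $\inf \eL_Q\gg Q$ is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For irrational $x$, let $k(x):=\limsup_{q\to\infty}(q\|qx\|)^{-1}$ be the Lagrange constant. Let $\BA:=\{x:k(x)<\infty\}$, and let $\eL:=k(\BA)$ be the Lagrange spectrum. For an integer $Q\ge2$, put
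\[E_Q:=\{x\in\BA: k(x+j/Q)=k(x)\text{ for all }j\in\ZZ\},\qquad \eL_Q:=k(E_Q),\]
\[d_Q(t):=\dim_H\big(\eL_Q\cap(-\infty,t)\big),\qquad d_{\cl}(t):=\dim_H\big(\eL\cap(-\infty,t)\big).\]
Freiman~\cite{Fr} showed that the largest half-line in $\eL$ is $[c_F,\infty)$, where $c_F=4.527829\ldots$; see~\cite{Ya} for a recent proof. The function $d_{\cl}$ vanishes exactly for $t\le3$~\cite{Mo} and first equals $1$ at $\Ft_1=3.334384\ldots$~\cite{MMPV}.

The equality spectra $\eL_Q$ were introduced by Tseng, who writes $\eL(E_F)$ with $F=\frac1Q\ZZ$. His main theorem~\cite[Theorem~1.1]{Ts} gives
\[[4\sqrt2\,Q,\infty)\subset\eL_Q,\qquad d_Q(t)=1\ \ (t\ge \Ft_1Q),\qquad d_Q(t)>0\ \ (t>3Q),\]
together with a scaling law $d_Q(t)\ge d_{\cl}(t/Q)$ for $t/Q\ge3.032\ldots$. It also bounds $\inf\eL_Q$ below by the largest prime factor of $Q$, so that $p\le\inf\eL_p\le3p$ for primes $p$. We ask what the true constants are. Let $(F_n)$ be the Fibonacci sequence, with $F_0=0$ and $F_1=1$, and set
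\[\varphi:=\frac{1+\sqrt5}2,\qquad \kappa_b:=\varphi^2-\frac1{b+\varphi}\quad(b\in\NN),\qquad \kappa:=\kappa_2=1+\frac3{\sqrt5}=2.3416\ldots.\]
Note that $\kappa_1=\sqrt5$. Let $J(Q)$ be Jacobsthal's function, the least $J$ such that any $J$ consecutive integers include one that is coprime to $Q$. Iwaniec~\cite{Iw} proved $J(Q)\ll(\log Q)^2$.

\begin{theo}\label{thm:all}
Let $Q\ge2$ be an integer.
\begin{enumerate}[label=(\roman*)]
\item We have $[c_FQ,\infty)\subset\eL_Q$. More generally, $Q(\eL\setminus\mN)\subset\eL_Q$ for a set $\mN$ that is independent of $Q$, has $\dim_H\mN<0.88$, and meets no interval of positive length contained in $\eL$.
\item The set $\eL_Q$ contains $\kappa_bQ$ for $2\le b\le2Q^2$, and it contains every $t\ge\varphi^2Q$ with $Qt-\sqrt5\in\ZZ$.
\item We have $d_Q(t)>0$ for all $t>\kappa Q$.
\item We have $\inf\eL_Q\ge 2Q/J(Q)^2\gg Q/(\log Q)^4$.
\end{enumerate}
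Moreover, $\{x\in E_Q:k(x)=t\}$ is dense in $\RR$ for each $t$ provided by (i) or (ii).
\end{theo}
\begin{proof}
See Propositions~\ref{prop:ray}, \ref{prop:points}, \ref{prop:posdim} and~\ref{prop:lower}.
\end{proof}

For prime denominators we have converses. Let $z(p)$ be the least $z\ge1$ with $p\mid F_z$.

\begin{theo}\label{thm:prime}
Let $p$ denote a prime, and let $z:=z(p)$.
\begin{enumerate}[label=(\roman*)]
\item We have $\min\eL_2=\sqrt{65}/2$. For odd $p$,
\[\frac{\min\eL_p}p=\begin{cases}\sqrt5&\text{if }z\ge p,\\[2pt] 1+3/\sqrt5&\text{if $z<p$ and $z$ is even},\\[2pt] 2\sqrt{F_{z+1}^2+1}\,\big/\,(F_z+F_{z-2})&\text{if $z<p$ and $z$ is odd}.\end{cases}\]
\item As $p\to\infty$, the sets $\{\sqrt5\}\cup p^{-1}\eL_p$ converge in Hausdorff distance to \[\{\kappa_b:b\in\NN\}\cup[\varphi^2,\infty).\]
\item For every $s<\Ft_1$, we have $\limsup_{p\to\infty}d_p(sp)\le(2+d_{\cl}(s))/3<1$.
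\end{enumerate}
\end{theo}
\begin{proof}
The three parts are proved in Sections~\ref{sec:min}, \ref{sec:limit} and~\ref{sec:full}.
\end{proof}

For example, $\min\eL_7=7\sqrt5$, $\min\eL_{11}=11\kappa$ and $\min\eL_{13}=13\sqrt{442}/9$. If $p\equiv11,19\pmod{20}$, then $z\mid p-1$, and $z$ is even because $F_{z-1}^2\equiv(-1)^z\pmod p$. For these infinitely many primes, $d_p(t)>0$ holds if and only if $t>\kappa p$. So the constant in Theorem~\ref{thm:all}(iii) is optimal. The same primes show that $Q\eL\subset\eL_Q$ is false in general, so $\mN$ cannot be omitted. By Theorem~\ref{thm:prime}(iii), Tseng's constant $\Ft_1$ is optimal too.

The prime case suggests that $\inf\eL_Q$ is always comparable to $Q$. This is not so, and some power of $\log Q$ is needed in Theorem~\ref{thm:all}(iv).

\begin{theo}\label{thm:small}
There are infinitely many $Q$ with $\inf\eL_Q\ll Q(\log\log Q)^2/\log Q$.
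\end{theo}
\noindent The proof is in Section~\ref{sec:small}.

\begin{rema}
We do not determine the least $c$ such that $(cQ,\infty)\subset\eL_Q$ for all $Q$. Our theorems place it in $[\Ft_1,c_F]$. Nor do we extend the range of the scaling law. Theorem~\ref{thm:all}(i) applies to the intervals $[4.51104888,4.52]$ and $[4.52173315,4.52762938]$ that Yamada~\cite{Ya} found in $\eL$. By~\cite[(1.1)]{Ts}, the equality spectrum of $\BA(\delta)$ agrees with $\eL_Q$ below $\delta^{-1}$, so our results describe it in that range.
\end{rema}

Our constructions refine Tseng's projective cocycle steering. He controls convergents modulo $Q$ with words in $11$ and $22$, and these have height at least $3$. We use instead that a digit of $Qx$ which follows a denominator divisible by $Q$ is discounted by the factor $Q^{-2}$ for all the translations at once. Changing such a \emph{hidden} digit from $1$ to $2$ permutes the translations cyclically, and it costs only height $\kappa$. Approximation under congruence restrictions is classical; see Scott~\cite{Sc} and Eggan~\cite{Eg}. The minimum of a related spectrum, with different weights and no equality condition, is studied in~\cite{DDOW}.

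\subsection{Preliminaries}
See~\cite{CF} for the standard facts below. For $y=[a_0;a_1,a_2,\ldots]$ with convergents $p_n/q_n$, and a reduced fraction $m/q$, let $\Lambda(y;m/q):=(q|qy-m|)^{-1}$. The \emph{value} of the digit $a_{n+1}$ is
\[\Lambda(y;p_n/q_n)=[a_{n+1};a_{n+2},\ldots]+[0;a_n,\ldots,a_1].\]
By Legendre's theorem, $\Lambda(y;m/q)\le2$ unless $m/q$ is a convergent. For $\theta\in\Sigma:=\NN^\ZZ$, the value of $\theta_n$ is
\[f_n(\theta):=[\theta_n;\theta_{n+1},\ldots]+[0;\theta_{n-1},\theta_{n-2},\ldots].\]
Put $f:=f_0$, $\Fm(\theta):=\sup_nf_n(\theta)$ and $(\mR\theta)_n:=\theta_{-n}$. The \emph{$r$-window} of a digit is the word of length $2r+1$ centred at it. The values of two digits with the same $r$-window differ by at most $\epsilon(r):=2F_{r+1}^{-2}$. Powers of words denote repetition, and an overline denotes infinite repetition.

For $y\in\BA$, let $\Omega(y)$ be the set of $\theta\in\Sigma$ all of whose finite subwords occur infinitely often in the expansion of $y$. Then $f(\Omega(y))$ is the set of limit points of the sequence of values of the digits of $y$, and its maximum is $k(y)$.

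For a word $w=a_1\cdots a_n$, write
\[M_a:=\begin{pmatrix}0&1\\1&a\end{pmatrix},\quad M_w:=M_{a_1}\cdots M_{a_n},\quad U:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad V:=\begin{pmatrix}1&0\\1&1\end{pmatrix}.\]
Then $U^{a_0}M_w=\left(\begin{smallmatrix}p_{n-1}&p_n\\q_{n-1}&q_n\end{smallmatrix}\right)$ and $M_{a+1}=VM_a$. Let $R_Q:=\ZZ/Q\ZZ$. The matrices $M_1,M_2$ generate $\GL(2,\ZZ)$, and a subsemigroup of a finite group is a group. Hence
\begin{equation}\label{eq:onto}
\text{every element of $\SL(2,R_Q)$ is the reduction of some $M_w$.}
\end{equation}
The continuant $q(w):=q_n$ is invariant under reversal of $w$ and satisfies $q(ww')\ge q(w)q(w')$.

\begin{lemm}\label{lem:cover}
Let $Z\subset\{1,\ldots,B\}^\ZZ$. Suppose that $O(X^u\log X)$ words with continuant at most $X$ occur in elements of $Z$. Then $\dim_Hf(Z)\le u$.
\end{lemm}
\begin{proof}
For $\theta\in Z$, take the shortest words $\theta_1\cdots\theta_n$ and $\theta_{-m}\cdots\theta_{-1}$ with continuant at least $X$. Their continuants are at most $(B+1)X$. Together with $\theta_0$, they confine $f(\theta)$ to an interval of length $2X^{-2}$. Thus $O(X^{2u}\log^2X)$ such intervals cover $f(Z)$.
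\end{proof}

\subsection{Weighted approximation coefficients}
The next lemma is a case of~\cite[Lemma~1.5]{Ts}, written in the coordinate $y=Qx$.

\begin{lemm}\label{lem:weight}
For irrational $y$ and $j\in\ZZ$, we have $k((y+j)/Q)=Qk_j(y)$, where
\[k_j(y):=\limsup_{\substack{m/q\text{ reduced}\\ q\to\infty}}\Big(\frac{\gcd(m+jq,Q)}Q\Big)^2\Lambda(y;m/q).\]
The weight in front of $\Lambda$ is at most $1$, with equality exactly when $Q\mid m+jq$. It is at most $d^{-2}$ if $d\mid\gcd(q,Q)$, and it equals $Q^{-2}$ if $Q\mid q$.
\end{lemm}
\begin{proof}
The map $m/q\mapsto(m+jq)/(Qq)$ is a bijection of $\QQ$. As $m+jq$ is coprime to $q$, the image has reduced denominator $Qq/e\in[q,Qq]$, where $e:=\gcd(m+jq,Q)$. Distances are divided by $Q$, so $\Lambda$ is multiplied by $e^2/Q$. If $d\mid\gcd(q,Q)$, then $e$ is coprime to $d$, and so $ed\mid Q$.
\end{proof}

The \emph{label} of the digit $a_{n+1}$ of $y$ is $q_n\bmod Q$. The digit is \emph{hidden} if its label is $0$, and \emph{exposed} if its label is a unit. The convergent $p_n/q_n$ belonging to a hidden digit has weight $Q^{-2}$ for every $j$. That of an exposed digit has weight $1$ for exactly one $j\in R_Q$.

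\section{Steering with hidden digits}
This section gives a criterion for $Q\lambda\in\eL_Q$. Let $N$ be the order of $M_1$ in $\GL(2,R_Q)$. The arithmetic input is the identity
\begin{equation}\label{eq:shear}
gV=U^{h}g\qquad\text{for }g=\begin{pmatrix}a&b\\c&0\end{pmatrix}\in\GL(2,R_Q),\quad h:=b/c\in R_Q^*.
\end{equation}

A \emph{labelling} of $\theta\in\Sigma$ is a sequence $(u_n)_{n\in\ZZ}$ in $R_Q$ with $\gcd(u_0,u_1,Q)=1$ and $u_{n+1}=\theta_nu_n+u_{n-1}$. Thus $(u_n,u_{n+1})=(u_{n-1},u_n)M_{\theta_n}$. Position $n$ is hidden if $u_n=0$ and exposed if $u_n\in R_Q^*$. Its \emph{weighted value} $\widehat f_n(\theta)$ is $Q^{-2}f_n(\theta)$ if it is hidden, and $f_n(\theta)$ otherwise.

Let $\Sigma_1$ be the set of sequences with only finitely many digits other than $1$. A labelled $\theta\in\Sigma_1$ is \emph{anchored} if it has hidden positions arbitrarily far to the left and to the right.

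\begin{prop}\label{prop:steer}
Let $\lambda\ge\kappa$. Suppose that there are anchored sequences $\theta^{(r)}$ and positions $m_r$, each hidden or exposed, such that
\[\lim_{r\to\infty}\widehat f_{m_r}(\theta^{(r)})=\lim_{r\to\infty}\sup_n\widehat f_n(\theta^{(r)})=\lambda.\]
Then $\{x\in E_Q:k(x)=Q\lambda\}$ is dense in $\RR$.
\end{prop}
\begin{proof}
Choose hidden positions $\alpha<\beta$ of $\theta^{(r)}$ such that $[\alpha+r,\beta-r-1]$ contains $m_r$ and the positions of all digits other than $1$. Let $W_r:=\theta^{(r)}_\alpha\cdots\theta^{(r)}_{\beta-1}$ and $T_r:=1^{rN}21^{rN-1}$. Modulo $Q$ we have $M_{T_r}=V$ and $(u_{\alpha-1},0)M_{W_r}=(u_{\beta-1},0)$. So both matrices preserve the set of rows $(u,0)$ with $u\in R_Q^*$.

Let $I$ be a nonempty open interval. Choose an initial segment $[a_0;w]$ all of whose infinite continuations lie in $QI$. By~\eqref{eq:onto} we may lengthen $w$ so that $Q\mid q(w)$. Define $y$ by appending the blocks
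\[T_r^{\,i(r,j)}W_r\qquad(r=1,2,\ldots;\ j=0,\ldots,Q-1)\]
in lexicographic order of $(r,j)$, with exponents to be chosen.

Before each copy of $T_r$ or $W_r$, the accumulated matrix has bottom row $(u,0)$ with $u\in R_Q^*$. Hence the $2$ in each $T_r$ is hidden, and the labels in each $W_r$ are a unit multiple of those in $\theta^{(r)}$. Suppose that $m_r$ is exposed, and let $m/q$ be the convergent belonging to its copy in block $(r,j)$. By~\eqref{eq:shear}, increasing $i(r,j)$ by $i$ replaces $(m,q)$ by $(m+ihq,q)$ modulo $Q$, where $hq$ is a unit. We choose $i(r,j)$ so that $Q\mid m+jq$. If $m_r$ is hidden, we take $i(r,j)=0$. Lemma~\ref{lem:weight} now gives $k_j(y)\ge\lambda$ for all $j$.

The words $T_r$ and $W_r$ begin and end with $1^r$. So each of their digits has the same $(r-1)$-window in $y$ as in $\overline12\overline1$ or in $\theta^{(r)}$, respectively. In $\overline1b\overline1$, with $b$ at position $0$, we have
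\begin{equation}\label{eq:single}
f_0=b-1+\sqrt5,\qquad f_{\pm n}=\varphi+[0;1^{n-1},b,\overline1]\le\kappa_b\quad(n\ge1),
\end{equation}
with equality for $n=2$. Indeed, for $b\ge2$ the continued fraction is below $1/\varphi$ for odd $n$, and it decreases strictly to $1/\varphi$ along even $n$. The hidden $2$ has weighted value at most $(1+\sqrt5)/4$, and fractions that are not convergents contribute at most $2$. Therefore $k_j(y)\le\max(\lambda,\kappa)=\lambda$. It follows that $x:=y/Q$ lies in $I\cap E_Q$ and has $k(x)=Q\lambda$.
\end{proof}

Let $\eL^*$ be the closure of $\{\Fm(\theta):\theta\in\Sigma_1\}$.

\begin{coro}\label{cor:star}
The conclusion of Proposition~\ref{prop:steer} holds for all $\lambda\in\eL^*\cap[3,\infty)$ and all $Q\ge2$.
\end{coro}
\begin{proof}
Take $\theta^{(r)}\in\Sigma_1$ such that $f_0(\theta^{(r)})$ and $\Fm(\theta^{(r)})$ both tend to $\lambda$. Label $\theta^{(r)}$ by $(u_{-1},u_0)=(0,1)$, and let $m_r:=0$. We change the tails to make $\theta^{(r)}$ anchored.

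By~\cite[Proposition~3.8]{Ts}, the group generated by $M_{11}$ and $M_{22}$ is transitive on $\PP^1(R_Q)$. These matrices are symmetric, so this holds for rows as well. Cut $\theta^{(r)}$ to the right of position $0$ and of all digits other than $1$. Append a word in $11$ and $22$ which leads to the label $0$, inserting $1^{2rN}$ before each of its letters. The insertions act trivially modulo $Q$. Then append $\overline1$, along which the label $0$ recurs with period $N$. The left tail is treated in the same way, since $((-1)^nu_{-n})$ is a labelling of the reflected sequence.

Every $r$-window of the new sequence occurs in $\theta^{(r)}$ or in $\overline122\overline1$, and the $r$-window at $0$ is unchanged. Since $\Fm(\overline122\overline1)=3\le\lambda$, Proposition~\ref{prop:steer} applies.
\end{proof}

\section{A simultaneous Hall ray from Freiman's constant}
Here we prove Theorem~\ref{thm:all}(i) by showing that $\eL\setminus\eL^*$ is small. Only the statement of Freiman's theorem is used. The principle that sequences with no connection to a given tail can branch only in restricted ways comes from~\cite{MM,MMPV}; see also~\cite[Section~3.4]{Ts}.

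For $3<h<s$, define the shift-invariant set
\[Z(h,s):=\{\theta\in\Sigma:\Fm(\theta)\le h,\ \ \Fm(\cdots\theta_{n-1}\theta_n\,c\,\overline1)\ge s\text{ for all }n\in\ZZ,\ c\in\NN\}.\]

\begin{lemm}\label{lem:trapdim}
With $B:=\lfloor h\rfloor$, we have $\dim_Hf(Z(h,s))\le u:=\log2/\log(2+\frac1{B+1})<1$.
\end{lemm}
\begin{proof}
Write $Z:=Z(h,s)$ and choose $R$ with $h+\epsilon(R)<s$. Let $w$ be a word of length at least $2R$. Suppose that $\theta,\theta'\in Z$ both contain $w$ ending at position $0$. Put $\xi:=[\theta_1;\theta_2,\ldots]$, define $\xi'$ likewise, and assume $\xi\le\xi'$. We claim that $[\xi,\xi']$ contains no number $[c;\overline1]=c+1/\varphi$ with $c\in\NN$.

Suppose that it does, and let
\[\theta'':=\cdots\theta_{-1}\theta_0\theta'_1\theta'_2\cdots,\qquad\eta:=\cdots\theta_{-1}\theta_0\,c\,\overline1.\]
Every $R$-window of $\theta''$ occurs in $\theta$ or $\theta'$, so $\Fm(\theta'')\le h+\epsilon(R)$. With the digits up to position $0$ fixed, each $f_n$ with $n\le1$ is a monotone function of the continued fraction that starts at position $1$. Hence $f_n(\eta)\le\max(f_n(\theta),f_n(\theta''))$ for $n\le1$. For $n\ge2$ we have $\eta_n=1$ and $f_n(\eta)<3$. So $\Fm(\eta)<s$, contrary to $\theta\in Z$.

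By the claim, all continuations of $w$ in $Z$ lie in a single interval $(a-1+1/\varphi,\,a+1/\varphi)$ with $a\in\NN$. If $a=1$, then $w$ is always followed by $1$. If $a\ge2$, then $w$ is always followed by the digit $a$ or by the two digits $a-1,1$, because $1/\varphi>1/2$. Both of these extensions have continuant
\[aq(w)+q(w^-)\ge\Big(2+\frac1{B+1}\Big)q(w)=2^{1/u}q(w),\]
where $w^-$ is $w$ without its last digit. So replacing $w$ by those of its one or two extensions that occur in $Z$ does not increase the sum of $q(\cdot)^{-u}$.

Let $X$ be large. Start from the words of length $2R$ that occur in $Z$, and keep replacing words of continuant less than $X$. The final words have continuant at most $(B+2)X$. Hence there are $O(X^u)$ of them, each of length $O(\log X)$. Every word that occurs in $Z$ and has continuant less than $X$ is a prefix of a final word. Now apply Lemma~\ref{lem:cover}.
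\end{proof}

\begin{lemm}\label{lem:trapped}
Let $\lambda\in\eL\setminus\eL^*$ with $\lambda\ge3$. If $\lambda<h<s$ and $s$ is close enough to $\lambda$, then $\lambda\in f(Z(h,s))$.
\end{lemm}
\begin{proof}
We may assume that $[2\lambda-s,s]\cap\eL^*=\emptyset$. Write $\lambda=k(y)$, and choose $\zeta\in\Omega(y)$ with $f(\zeta)=\lambda$. Since $f\circ\mR=f$, it suffices to show that $\zeta$ or $\mR\zeta$ lies in $Z(h,s)$. Suppose that neither does. As $\Fm(\zeta)=\lambda$, there are sequences
\[\eta=\cdots\zeta_{n-1}\zeta_n\,c\,\overline1,\qquad\eta'=\overline1\,c'\,\zeta_{n'}\zeta_{n'+1}\cdots\]
with $\Fm(\eta)<s$ and $\Fm(\eta')<s$.

Let $R$ be large. Every subword of $\zeta$ occurs infinitely often in $y$. So the expansion of $y$ has a subword $v$ which begins with $\zeta_{n'}\cdots\zeta_{n'+2R}$, contains $\zeta_{-R}\cdots\zeta_R$, ends with $\zeta_{n-2R}\cdots\zeta_n$, and has only digits of value less than $h$. Every $R$-window of $\theta:=\overline1c'vc\overline1\in\Sigma_1$ occurs in $\eta'$, $v$ or $\eta$. Therefore
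\[\lambda-\epsilon(R)\le\Fm(\theta)\le\max(\Fm(\eta),\Fm(\eta'),h)+\epsilon(R).\]
For large $R$ this puts $\Fm(\theta)$ in $[2\lambda-s,s]$, a contradiction.
\end{proof}

\begin{prop}\label{prop:ray}
Theorem~\ref{thm:all}(i) and the corresponding density statement hold with $\mN:=\eL\setminus(\eL^*\cap[3,\infty))$.
\end{prop}
\begin{proof}
The inclusion and the density follow from Corollary~\ref{cor:star}. By Markov's theorem, $\eL\cap(-\infty,3)$ is countable. Lemmas~\ref{lem:trapdim} and~\ref{lem:trapped}, used with rational $h$ and $s$, then show that $\mN$ has Lebesgue measure zero. Since $\mN$ is relatively open in $\eL$, it meets no interval of positive length contained in $\eL$. In particular it misses $[c_F,\infty)$. So only $h<5$ is needed, and $\dim_H\mN\le\log2/\log(11/5)<0.88$.
\end{proof}

\section{Explicit values and positive Hausdorff dimension}
We next prove Theorem~\ref{thm:all}(ii) and (iii). If all digits of $\theta$ other than $1$ sit at multiples of $N$, then $u_n:=F_n\bmod Q$ is a labelling of $\theta$. We use this labelling throughout the section. Multiples of $N$ are hidden, and positions congruent to $\pm2$ modulo $N$ are exposed. If such a $\theta$ lies in $\Sigma_1$, it is anchored.

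\begin{prop}\label{prop:points}
Theorem~\ref{thm:all}(ii) and the corresponding density statement hold.
\end{prop}
\begin{proof}
Let $b\ge2$ and take $\theta^{(r)}:=\overline1b\overline1$ for all $r$. By~\eqref{eq:single}, its largest weighted value is
\[\lambda:=\max\big(\kappa_b,\ (b-1+\sqrt5)/Q^2\big)\ge\kappa.\]
This is attained at the exposed position $2$ or at the hidden position $0$, so Proposition~\ref{prop:steer} applies. If $b\le2Q^2$, the second term is less than $2.31$, and so $\lambda=\kappa_b$. If the second term is at least $\varphi^2$, it equals $\lambda$.
\end{proof}

\begin{prop}\label{prop:posdim}
We have $d_Q(t)>0$ for all $t>\kappa Q$.
\end{prop}
\begin{proof}
Let $n$ be a large even multiple of $N$. For $\mathbf b=(b_i)\in\{1,2\}^\NN$, define $\theta(\mathbf b)$ by $\theta_{-n}=\theta_0=2$ and $\theta_{3in}=b_i$ for $i\ge1$, with all other digits equal to $1$.

A value is an increasing function of each digit at even distance from it. Hence
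\[f_{-2}(\theta(\mathbf b))-\kappa\ge[0;1^{n-3},2,\overline1]-[0;\overline1]\gg\varphi^{-2n}.\]
At the positions $3in\pm2$ with $i\ge1$, the value is at most $\kappa+\epsilon(3n-3)=\kappa+O(\varphi^{-6n})$. Now consider a position that is not at distance $2$ from a digit $2$. Its $(n/2-1)$-window contains at most one $2$. By the discussion of~\eqref{eq:single}, its weighted value is at most $\kappa'+\epsilon(n/2-1)$ for an absolute constant $\kappa'<\kappa$. So, for large $n$ and all $\mathbf b$,
\[\lambda(\mathbf b):=\sup_m\widehat f_m(\theta(\mathbf b))=\max_{m\in\{\pm2,\,-n\pm2\}}f_m(\theta(\mathbf b))\in[\kappa,\kappa+\epsilon(n-3)].\]
These four positions are exposed, and $\lambda(\mathbf b)$ is continuous in $\mathbf b$. Replacing $b_i$ by $1$ for all $i>r$ gives anchored sequences to which Proposition~\ref{prop:steer} applies. Thus $Q\lambda(\mathbf b)\in\eL_Q\cap(-\infty,t)$ when $n$ is large.

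The numbers $\xi:=[b_1;1^{3n-1},b_2,1^{3n-1},\ldots]$ form a regular Cantor set, which has positive dimension. Each of the four functions $f_m$ is a nonconstant M\"obius function of $\xi$. One of them equals $\lambda(\mathbf b)$ on a set of $\xi$ of positive dimension, and the result follows.
\end{proof}

\section{Prime denominators}
This section contains the proof of Theorem~\ref{thm:prime}. Let $Q=p$ be prime, so that every digit is hidden or exposed, and let $z:=z(p)\ge3$. Given $x\in E_p$, put $y:=px$ and $\lambda:=k(x)/p$. Then $k_j(y)=\lambda$ for all $j$.

Let $\lambda_e$ and $\lambda_h$ be the upper limits of the values of the exposed and of the hidden digits of $y$. We set $\lambda_h:=0$ if only finitely many digits are hidden. Lemma~\ref{lem:weight} and Legendre's theorem give
\begin{equation}\label{eq:prime}
\max(\lambda_e,p^{-2}\lambda_h)\le\lambda\le\max(\lambda_e,p^{-2}\lambda_h,2).
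\end{equation}
Since $|p_mq_n-p_nq_m|=q(a_{m+2}\cdots a_n)$ for $m<n$, we also have that
\begin{equation}\label{eq:sep}
\text{the word between two hidden digits has continuant divisible by $p$.}
\end{equation}

\subsection{The minimum}\label{sec:min}

\begin{lemm}\label{lem:ones}
Suppose that $p$ is odd and $\lambda<5/2$, or that $p=2$ and $\lambda<11/5$. Then all but finitely many exposed digits of $y$ equal $1$.
\end{lemm}
\begin{proof}
Let $a_{n+1}\ge2$ be exposed, with $n$ large. Put $u:=[0;a_{n+2},\ldots]$ and $v:=[0;a_n,\ldots,a_1]$. By~\eqref{eq:prime}, $a_{n+1}=2$ and $u+v<1/2$. The value of $a_{n+2}$ is
\[\frac1u+\frac1{2+v}>\frac1u+\frac1{5/2-u}>\frac52.\]
So $a_{n+2}$ is hidden, and by symmetry so is $a_n$. Now $q_{n+1}=2q_n+q_{n-1}$ forces $p=2$. In that case~\eqref{eq:prime} gives $1/u<44/5$ and $1/v<44/5$. Hence $2+u+v>11/5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}(i)]
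We have $\kappa p\in\eL_p$ by Proposition~\ref{prop:points}. Also $\kappa<5/2$ and $\sqrt{65}/4<11/5$. So for the lower bounds we may assume that Lemma~\ref{lem:ones} applies.

\smallskip\noindent\textbf{Case 1: the expansion of $y$ ends in $\overline1$.}
All values tend to $\sqrt5$, so $\lambda=\sqrt5$. We have $k_j(y)=\sqrt5$ exactly when $[p_n:q_n]=[-j:1]$ in $\PP^1(R_p)$ for infinitely many $n$. If $y=[a_0;w,\overline1]$, the points $[p_n:q_n]$ eventually run periodically through $U^{a_0}M_wM_1^i[0:1]$, $i\ge0$. There are exactly $z$ such points, because $M_1^i[0:1]=[F_i:F_{i+1}]$. So this case requires $z\ge p$.

Conversely, if $z\ge p$, then the orbit omits at most one point of $\PP^1(R_p)$. By~\eqref{eq:onto} we can choose $w$ so that no point other than $[1:0]$ is omitted. Thus $p\sqrt5\in\eL_p$.

\smallskip
In the remaining cases, infinitely many digits exceed $1$, and eventually all of them are hidden. Then $q_{n+1}\equiv q_n+q_{n-1}\pmod p$ for all large $n$, so hidden digits recur at distance exactly $z$. Passing to a limit of shifts, we obtain a sequence
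\[\cdots b_{-1}1^{z-1}b_01^{z-1}b_1\cdots,\qquad b_0\ge2,\]
in which each $b_i$ has value at most $p^2\lambda$ and every other digit has value at most $\lambda$. Put
\[X_i:=[b_i;1^{z-1},b_{i+1},\ldots],\qquad Y_i:=[b_i;1^{z-1},b_{i-1},\ldots],\qquad\psi(X):=[0;1^{z-1},X],\]
\[A(X,Y):=[1;1^{z-3},X]+[0;1,Y]=\frac{F_{z-1}X+F_{z-2}}{F_{z-2}X+F_{z-3}}+\frac Y{Y+1}.\]
Then $X_i=b_i+\psi(X_{i+1})$. The second digit after $b_i$ and the second digit before $b_{i+1}$ give
\begin{equation}\label{eq:A}
\lambda\ge\max\big(A(X_{i+1},Y_i),\,A(Y_i,X_{i+1})\big).
\end{equation}
The function $A$ increases in $Y$. Both $A$ and $\psi$ increase in $X$ if $z$ is even, and decrease in $X$ if $z$ is odd. For odd $z$, use the term of~\eqref{eq:A} whose first argument is the smaller one. This yields
\begin{equation}\label{eq:diag}
\lambda\ge A(X_i,X_i)\quad\text{for all }i\qquad(z\text{ odd}).
\end{equation}

\smallskip\noindent\textbf{Case 2: $z$ is even.}
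The $b_i$ are at even distances from one another. So $X_1\ge[1;\overline1]=\varphi$ and $Y_0\ge[2;\overline1]=\varphi^2$. By~\eqref{eq:A}, $\lambda\ge A(\varphi,\varphi^2)=\kappa$, and we know that $\kappa$ is attained.

\smallskip\noindent\textbf{Case 3: $z\ge5$ is odd.}
The derivative of $X\mapsto A(X,X)$ is $(X+1)^{-2}-(F_{z-2}X+F_{z-3})^{-2}>0$. Let $X_*>0$ solve $X_*=2+\psi(X_*)$. Either $X_1\ge X_*$, or $X_0\ge2+\psi(X_1)>X_*$. So~\eqref{eq:diag} gives
\[\lambda\ge\mu:=A(X_*,X_*)>A(\varphi,\varphi)=\sqrt5.\]
The number $\mu$ is the value of the second digit after a $2$ in the sequence with period $21^{z-1}$. The matrix of this period has trace $2F_{z+1}$ and determinant $-1$. In a periodic sequence, the value of a digit is $\sqrt{\operatorname{tr}^2-4\det}$ divided by the continuant of the rest of the period. So, for $1\le i\le z-1$, the $i$-th digit after a $2$ has value
\[\frac{2\sqrt{F_{z+1}^2+1}}{q(1^{z-1-i}21^{i-1})}=\frac{2\sqrt{F_{z+1}^2+1}}{F_z+F_iF_{z-i}}=\frac{2\sqrt{F_{z+1}^2+1}}{F_z+F_{z-2}+F_{i-2}F_{z-i-2}},\]
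where $F_{-1}=1$. This is largest for $i=2$, and it gives the stated formula for $\mu$.

To attain $\mu$, take $y:=[0;1^{z-1},\overline{2,1^{z-1}}]$, in which every $2$ is hidden. Modulo $p$ we have $M_{21^{z-1}}=VM_1^z=F_{z-1}V$. Consider the convergent $m/q$ belonging to the second digit after a $2$. By~\eqref{eq:shear}, its residue modulo $p$ advances by a fixed nonzero amount in each period. Hence, for every $j$, these convergents have weight $1$ infinitely often. So $k_j(y)=\mu$ for all $j$.

\smallskip\noindent\textbf{Case 4: $z=3$, that is, $p=2$.}
Now $A(X,X)=2+1/(X^2+X)$ is decreasing, and $\psi(X)=(X+1)/(2X+1)>1/2$. The number $X_*:=(7+\sqrt{65})/2$ satisfies $X_*=7+\psi(X_*)$ and $A(X_*,X_*)=\sqrt{65}/4$.

Suppose that $\lambda<\sqrt{65}/4$. By~\eqref{eq:diag}, $X_i>X_*$ for all $i$. The value of $b_0$ exceeds $b_0+1$ and is less than $\sqrt{65}$, so $b_0\le7$. Then $X_0=b_0+\psi(X_1)<7+\psi(X_*)=X_*$, a contradiction.

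In $y:=[0;1,1,\overline{7,1,1}]$ the digits $7$ are hidden and their values tend to $\sqrt{65}$. The other values tend to $\sqrt{65}/4$. Hence $k_0(y)=k_1(y)=\sqrt{65}/4$.

\smallskip
For $p=2$, the value in Case~4 is less than the value $\sqrt5$ of Case~1. For odd $p$, the values in Cases~2 and~3 exceed $\sqrt5$, and Case~1 occurs exactly when $z\ge p$. This gives the stated minima.
\end{proof}

\subsection{The limit of the rescaled spectra}\label{sec:limit}
\begin{proof}[Proof of Theorem~\ref{thm:prime}(ii)]
By Theorem~\ref{thm:all}(ii), every point of the proposed limit is within $O(p^{-2})$ of $\{\sqrt5\}\cup p^{-1}\eL_p$. For the other direction, fix $s<\varphi^2$. It suffices to show that $\lambda<s$ implies $\lambda=\kappa_b+o(1)$ for some $b$, where $o(1)\to0$ as $p\to\infty$, uniformly in $x$.

Discard finitely many digits of $y$, so that all exposed digits have value less than $s$. They are then at most $2$. By~\eqref{eq:sep}, consecutive hidden digits are separated by at least $\log_3p$ exposed digits. An exposed $2$ has value less than $2+2/3$, so one of its neighbours is at least $3$ and is hidden. Hence a run of exposed digits consists of $1$s, except possibly at its ends. But a $2$ at an end would have value at least $2+1/\varphi-o(1)>s$. So, for large $p$, all exposed digits equal $1$.

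Let $b:=\limsup a_n$. The digits other than $1$ are hidden and far apart, so~\eqref{eq:single} gives $\lambda_e=\kappa_b+o(1)$. Since $\lambda_e<s<\varphi^2$, the integer $b$ is bounded in terms of $s$. Thus $p^{-2}\lambda_h=o(1)$, and~\eqref{eq:prime} gives $\lambda=\lambda_e$.
\end{proof}

\subsection{The threshold for full Hausdorff dimension}\label{sec:full}
\begin{proof}[Proof of Theorem~\ref{thm:prime}(iii)]
As $d_{\cl}(3)=0$, we may assume $3\le s<\Ft_1$. Let $\Sigma(s):=\{\theta:\Fm(\theta)\le s\}$. By~\cite[Theorem~1 and Section~4]{Mo}, at most $X^{2D(s)+o(1)}$ words with continuant at most $X$ occur in $\Sigma(s)$, where $\min(1,2D(s))=d_{\cl}(s)$. In our range $2D(s)=d_{\cl}(s)$. Fix $v$ and $u$ with
\[d_{\cl}(s)<v<1,\qquad(2+v)/3<u<1.\]

Let $\mW$ consist of the empty word and all words that occur, in some element of $\Sigma$, with every digit of value at most $s$. We claim that $S:=\sum_{w\in\mW}q(w)^{-v}$ is finite. The corresponding sum over the words of $\Sigma(s)$ converges. So there is an $L$ for which the words of length $L$ in $\Sigma(s)$ contribute less than $1$. By compactness there is an $R$ with the following property: a subword of length $L$ of any $w\in\mW$, at distance at least $R$ from both ends of $w$, occurs in $\Sigma(s)$. Cut each $w\in\mW$ into such subwords and two ends of bounded length. Since $q(ww')\ge q(w)q(w')$, this bounds $S$ by a convergent geometric series.

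Let $Z$ be the union of the sets $\Omega(px)$ over all $x\in E_p$ with $k(x)<sp$. Part~(i) shows that $\lambda>2$ always holds. So~\eqref{eq:prime} gives
\[\eL_p\cap(-\infty,sp)\subset pf(Z)\cup p^{-1}f(Z).\]
By~\eqref{eq:prime} and~\eqref{eq:sep}, every word that occurs in $Z$ has the form $w_0c_1w_1\cdots c_nw_n$, with $w_i\in\mW$, with digits $c_i\le sp^2$, and with $q(w_i)\ge p$ for $0<i<n$. We have
\[C:=\sum_{c\le sp^2}c^{-u}\ll p^{2-2u},\qquad T:=\sum_{w\in\mW,\ q(w)\ge p}q(w)^{-u}\le Sp^{v-u}.\]
Since $2+v-3u<0$, we get $CT<1$ for large $p$. The sum of $q(w)^{-u}$ over the words of $Z$ is then at most $S+S^2\sum_{n\ge1}C^nT^{n-1}<\infty$. So $O(X^u)$ of these words have continuant at most $X$, and Lemma~\ref{lem:cover} gives $d_p(sp)\le u$. Let $v\to d_{\cl}(s)$ and $u\to(2+d_{\cl}(s))/3$.
\end{proof}

\section{Low equality spectra for general denominators}
It remains to prove Theorem~\ref{thm:all}(iv) and Theorem~\ref{thm:small}. Both depend on whether good approximations can have denominators coprime to $Q$.

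\subsection{A lower bound}
\begin{prop}\label{prop:lower}
We have $\inf\eL_Q\ge2Q/J(Q)^2$.
\end{prop}
\begin{proof}
Let $x\in E_Q$, $y:=Qx$ and $J:=J(Q)\ge2$. For each $n$ put $\alpha:=[a_{n+1};a_{n+2},\ldots]$ and $\beta:=q_{n-1}/q_n$. By Hurwitz's theorem, $\alpha+\beta>2$ for infinitely many $n$.

For such an $n$, choose $i_0$ so that $i_0q_n+q_{n-1}$ is divisible by every prime that divides $Q$ but not $q_n$. There is an integer $i$ with $|i-\alpha|\le J/2$ and $\gcd(i-i_0,Q)=1$. Put $m:=ip_n+p_{n-1}$ and $q:=iq_n+q_{n-1}$. Then $q$ is coprime to both $m$ and $Q$, and
\[|q|\,|qy-m|=\frac{|i-\alpha|\,|i+\beta|}{\alpha+\beta}\le\frac J2\Big(1+\frac J4\Big)\le\frac{J^2}2.\]
As $0<|qy-m|\le J/q_n\to0$, we obtain infinitely many fractions $m/q$. Each has weight $1$ for some $j\in R_Q$. So $k_j(y)\ge2/J^2$ for some $j$, and $k(x)=Qk_j(y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}\label{sec:small}
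We cover the denominators of all good approximations by congruences, in the spirit of Graham's Fibonacci-like sequence of composite numbers~\cite{Gr}. We use Worley's theorem~\cite{Wo}, in the form of~\cite[Theorem~1]{Du}: if $m/q$ is reduced and $\Lambda(y;m/q)>1/C$, then
\begin{equation}\label{eq:worley}
(m,q)=r(p_{n+1},q_{n+1})+s(p_n,q_n)\quad\text{for some $n\ge-1$ and $r,s\in\ZZ$ with }|rs|<2C.
\end{equation}

\smallskip\noindent\textbf{Step 1: the choice of $Q$ and $y$.}
Let $C$ be large. There are $O(C\log C)$ pairs $(r,s)$ of nonzero integers with $|rs|<2C$. Assign to them distinct primes $\ell(r,s)>2C$, using the smallest available, and let $P$ be the product of these primes. Then $\log P\ll C\log^2C$.

Choose $\tau$ with $\ell(r,s)\mid r+s\tau$ for every pair. It is a unit modulo $P$. Choose integers $a$ and $b$ with
\[a\equiv2\tau,\quad b\tau\equiv-2\pmod P,\qquad b\equiv1\pmod a,\qquad P^2<a\le2P^2,\quad a<b\le a+aP.\]
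Then $a$, $b$ and $P$ are pairwise coprime. Set $Q:=abP$, so that $\log Q\ll C\log^2C$.

By~\eqref{eq:onto} there is a word $w$ such that the bottom row $\nu$ of $M_w$ has the residues in the first line of the following table. The other lines follow by multiplication.
\[\begin{array}{c|ccc}&\bmod P&\bmod a&\bmod b\\\hline \nu&(-\tau,1)&(0,1)&(1,0)\\ \nu M_a&(1,\tau)&(1,0)&(0,1)\\ \nu M_aM_b&(\tau,-1)&(0,1)&(1,0)\end{array}\]
Thus $\nu M_aM_b\equiv e\nu\pmod Q$, where $e\equiv-1\pmod P$ and $e\equiv1\pmod{ab}$. Let $y:=[0;w,\overline{a,b}]$.

\smallskip\noindent\textbf{Step 2: the Lagrange constants are equal.}
The matrix $G:=M_wM_aM_bM_w^{-1}\in\SL(2,\ZZ)$ fixes $y$ and satisfies $(0,1)G\equiv e(0,1)\pmod Q$. Since $e^2\equiv1$, we have $G\equiv eU^h\pmod Q$ for some $h\in\ZZ$. The matrix $M_aM_b=\left(\begin{smallmatrix}1&b\\a&1+ab\end{smallmatrix}\right)$ is not scalar modulo any prime, so $\gcd(h,Q)=1$.

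The matrix $U^jGU^{-j-h}$ sends $y+j+h$ to $y+j$, and its upper right entry is divisible by $Q$. Its conjugate by the map $\xi\mapsto\xi/Q$ therefore lies in $\SL(2,\ZZ)$ and sends $(y+j+h)/Q$ to $(y+j)/Q$. As $k$ is $\SL(2,\ZZ)$-invariant and $h$ generates $R_Q$, it follows that $y/Q\in E_Q$.

\smallskip\noindent\textbf{Step 3: they are small.}
In the periodic part of $y$, the label of each digit $a$ is divisible by $b$, and the label of each digit $b$ is divisible by $a$. By Lemma~\ref{lem:weight}, the convergents contribute to $k_0(y)$ at most
\[\max\Big(\frac{a+2}{b^2},\frac{b+2}{a^2}\Big)\le\frac2P<\frac1C.\]
Now let $m/q$ be reduced and not a convergent, with $q$ large and $\Lambda(y;m/q)>1/C$. In~\eqref{eq:worley} we then have $rs\ne0$, and $n$ is large. Modulo $P$, the numbers $q_n$ and $q_{n+1}$ are $\pm1$ and $\pm\tau$ in some order. Hence $q$ is divisible by one of the chosen primes $\ell>2C$. So $m/q$ contributes at most $2/\ell^2<1/C$.

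We conclude that $k(y/Q)=Qk_0(y)\le Q/C$. Finally, $\log Q\ll C\log^2C$ implies $C\gg\log Q/(\log\log Q)^2$, and $Q\to\infty$ as $C\to\infty$.\qed

\end{document}
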